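\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[Weak solutions for a two-layer thin film system]{A short construction of non-negative global weak solutions for a two-layer thin film system driven by capillarity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{35D30, 35K41, 35K65, 35Q35}
\keywords{Thin film Muskat problem; non-negative weak solutions; method of characteristics; Poisson kernel}

\begin{document}

\begin{abstract}
We give a short proof of Matioc's theorem on the existence of non-negative global weak solutions for the fourth order thin film Muskat system. The two layers are transported by velocity fields mollified with the Poisson kernel. The approximations are then non-negative by construction, and a single passage to the limit gives the solution.
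\end{abstract}

\maketitle

\section{Introduction and the main result}\label{S:1}

This paper is concerned with the degenerate parabolic system
\begin{equation}\label{eq:S}
\left\{
\begin{aligned}
\p_t f&=-\p_x\left[f\p_x^3(Af+Bg)\right],\\
\p_t g&=-\p_x\left[g\p_x^3(f+g)\right],
\end{aligned}
\right.
\qquad (t,x)\in(0,\infty)\times(0,L),
\end{equation}
where $A>B>0$ and $L>0$. The unknowns are the thicknesses of two superposed fluid layers which move through a porous medium under the action of surface tension alone \cite{EMM}. They are subject to the conditions
\begin{equation}\label{eq:bc}
(f,g)(0)=(f_0,g_0),\qquad \p_xf=\p_xg=\p_x^3f=\p_x^3g=0\quad\text{at $x=0,L$.}
\end{equation}
For $f=0$ one recovers the Thin Film equation with linear mobility, whose weak solution theory goes back to Bernis and Friedman \cite{BF}. As in that theory, the a priori estimates come from an energy and an entropy:
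\begin{gather*}
\E_1(f,g):=\frac12\int_0^L|\p_xf|^2+\frac{B}{A-B}|\p_x(f+g)|^2\,dx,\\
\E_2(f,g):=\int_0^L\Phi(f)+B\Phi(g)\,dx,\qquad \Phi(s):=s\ln s-s+1\geq0.
\end{gather*}

Non-negative global weak solutions of \eqref{eq:S}--\eqref{eq:bc} were constructed by Matioc \cite{M}. He modifies the mobilities and the entropy, solves the modified problem by Galerkin's method, and then removes the modification. The entropy estimate has to be recovered in the first of these two limits, and non-negativity in the second. Lauren\c cot and Matioc \cite{LM} treat the problem on the whole line or plane, with gravity included, by a minimizing movement scheme for the Wasserstein distance. This requires a regularity theory for the minimizers and a derivation of their Euler--Lagrange equations.

We leave the mobilities and the entropy as they are and mollify only the velocities. The resulting system is solved by characteristics, which makes its solutions non-negative, and both estimates follow by direct differentiation. Only one limit is taken. The tools are the theorems of Picard--Lindel\"of and Arzel\`a--Ascoli, together with Fourier series.

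Mollifying the velocity twice, so as to retain both an energy and an entropy, is an idea of Lions and Mas-Gallic \cite{LMG} for the porous medium equation. Solving such equations by characteristics is classical \cite{D}, and a smoothed thin film model is solved by push-forwards in \cite{OPS}. Nonlocal approximations of degenerate fourth order equations and systems are studied in \cite{ES,CES}. The closest to ours is that of Elbar and Fern\'andez-Jim\'enez \cite{EF}, which concerns a scalar equation in any dimension and involves three mollifiers and an artificial viscosity. A recurring difficulty in limits of this type is to commute the mollifier with a test function, see for instance \cite{CESW}. Our observation is that, for the Poisson kernel and a trigonometric test function, the commutator is controlled in $H^1$ by the mollified function itself (Lemma~\ref{L:1}).

To state the result, let $H^m:=H^m((0,L))$ and let $H^m_\Delta$ be the closed span in $H^m$ of the functions $\cos(k\pi x/L)$, $k\geq0$. Thus $H^1_\Delta=H^1$, and $H^2_\Delta$ consists of the functions in $H^2$ whose derivative vanishes at $0$ and $L$. We put $Q_T:=(0,T)\times(0,L)$ and, for a continuous function $u$, denote by $Q_T^u$ the open subset of $Q_T$ on which $u>0$.

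\begin{thm}\label{T:1}
Let $f_0,g_0\in H^1$ be non-negative. There are continuous functions $f,g$ on $[0,\infty)\times[0,L]$, with $(f,g)(0)=(f_0,g_0)$, such that the following holds for every $T>0$.
\begin{itemize}
\item[$(1)$] $f\geq0$ and $g\geq0$.
\item[$(2)$] $f,g\in L_\infty(0,T;H^1)\cap L_2(0,T;H^2_\Delta)\cap C([0,T],C^\alpha([0,L]))$ for all $\alpha\in(0,1/2)$, and
\[
\sqrt f\,\p_x^3(Af+Bg)\in L_2(Q_T^f),\qquad \sqrt g\,\p_x^3(f+g)\in L_2(Q_T^g).
\]
\item[$(3)$] For all $\psi\in H^2_\Delta$,
\begin{align*}
&\int_0^L(f(T)-f_0)\psi\,dx+\int_{Q_T}\p_x^2(Af+Bg)\,(\p_xf\p_x\psi+f\p_x^2\psi)\,dxdt=0,\\
&\int_0^L(g(T)-g_0)\psi\,dx+\int_{Q_T}\p_x^2(f+g)\,(\p_xg\p_x\psi+g\p_x^2\psi)\,dxdt=0.
\end{align*}
\item[$(4)$] $\|f(T)\|_{L_1}=\|f_0\|_{L_1}$ and $\|g(T)\|_{L_1}=\|g_0\|_{L_1}$.
\item[$(5)$] The entropy satisfies
\[
\E_2(f(T),g(T))+\int_{Q_T}(A-B)|\p_x^2f|^2+B|\p_x^2(f+g)|^2\,dxdt\leq\E_2(f_0,g_0).
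\]
\item[$(6)$] The energy satisfies
\begin{align*}
\E_1(f(T),g(T))&+\frac1{A-B}\int_{Q_T^f}f|\p_x^3(Af+Bg)|^2\,dxdt\\
&+\frac B{A-B}\int_{Q_T^g}g|\p_x^3(f+g)|^2\,dxdt\leq\E_1(f_0,g_0).
\end{align*}
\end{itemize}
\end{thm}

This is \cite[Theorem 1.1]{M} in a slightly stronger form. There, the third order terms are controlled only on $Q_T^+:=Q_T^f\cap Q_T^g$, and $(6)$ is asserted for almost all $T$. We have also corrected two misprints in the arXiv version of that theorem. Its second identity in $(3)$ has $f(T),f_0$ in place of $g(T),g_0$. Its inequality $(6)$ lacks the factor $1/(A-B)$, which is present in \cite[Proposition 2.1]{M}. If $A-B\leq1$, the inequality without this factor follows from ours. If $A-B>1$, it is false in general, as we show in Remark~\ref{R:1}.

The nonlocal approximation is introduced and solved in Section~\ref{S:2}, and the limit is taken in Section~\ref{S:3}.

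\section{The nonlocal system}\label{S:2}

The scaling $(t,x)\mapsto(\lambda^4t,\lambda x)$ preserves all assertions of the theorem, so we assume $L=\pi$. We extend functions on $(0,\pi)$ to even functions on $\T:=\R/2\pi\Z$. This identifies $H^m_\Delta$ with the even part of $H^m(\T)$ and doubles every integral in the theorem. From now on, all function spaces and spatial integrals, including those in $\E_1$ and $\E_2$, refer to $\T$, and $Q_T=(0,T)\times\T$.

For $\e\in(0,1]$, let $J_\e$ be the convolution with the Poisson kernel
\[
P_\e(x):=\frac1{2\pi}\sum_{k\in\Z}e^{-\e|k|}e^{ikx}=\frac1{2\pi}\,\frac{\sinh\e}{\cosh\e-\cos x}.
\]
This kernel is smooth, even and positive, and has integral one. The operator $J_\e$ multiplies the $k$-th Fourier coefficient by $e^{-\e|k|}$. It is therefore symmetric, commutes with $\p_x$, does not increase the $L_2$-norm, and tends strongly to the identity as $\e\to0$.

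We replace \eqref{eq:S} by the continuity equations
\begin{equation}\label{eq:N}
\p_tF_\e+\p_x(F_\e v_\e)=0,\qquad \p_tG_\e+\p_x(G_\e w_\e)=0,
\end{equation}
in which the velocities are determined by
\begin{equation}\label{eq:def}
\begin{aligned}
f_\e&:=J_\e F_\e,&\qquad p_\e&:=Af_\e+Bg_\e,&\qquad v_\e&:=J_\e\p_x^3p_\e,\\
g_\e&:=J_\e G_\e,& q_\e&:=f_\e+g_\e,& w_\e&:=J_\e\p_x^3q_\e.
\end{aligned}
\end{equation}
The smooth functions $f_\e,g_\e$ will be our approximate solutions.

\begin{prop}\label{P:1}
Let $f_0,g_0\in H^1$ be even and non-negative, and let $\e\in(0,1]$. There are continuous non-negative functions $F_\e,G_\e$ on $[0,\infty)\times\T$, even in $x$ and with initial values $f_0,g_0$, such that the functions \eqref{eq:def} have the following properties.
\begin{itemize}
\item[$(i)$] $f_\e,g_\e\in C^1([0,\infty),H^m)$ for all $m\in\N$, and
\[
\p_tf_\e=-\p_xJ_\e(F_\e v_\e),\qquad\p_tg_\e=-\p_xJ_\e(G_\e w_\e).
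\]
In particular, $\int_\T f_\e(t)\,dx=\int_\T f_0\,dx$ and $\int_\T g_\e(t)\,dx=\int_\T g_0\,dx$ for all $t$.
\item[$(ii)$] For all $T\geq0$,
\[
\E_1(f_\e(T),g_\e(T))+\frac1{A-B}\int_{Q_T}F_\e v_\e^2+BG_\e w_\e^2\,dxdt\leq\E_1(f_0,g_0).
\]
\item[$(iii)$] For all $T\geq0$,
\[
\E_2(f_\e(T),g_\e(T))+\int_{Q_T}(A-B)|\p_x^2f_\e|^2+B|\p_x^2q_\e|^2\,dxdt\leq\E_2(f_0,g_0).
\]
\end{itemize}
\end{prop}

In the rest of this section $\e$ is fixed, and we omit it from $F,G,v,w$.

\subsection{Global existence of the characteristics}

Let $K$ be the kernel of $J_\e^2\p_x^3$. It is smooth, odd and $2\pi$-periodic. Let $E$ be the Banach space of odd continuous functions on $[-\pi,\pi]$, with the maximum norm. For $(X,Y)\in E^2$ and $x\in\R$ we set
\begin{equation}\label{eq:vw}
\begin{aligned}
v[X,Y](x)&:=\int_{-\pi}^\pi AK(x-X(y))f_0(y)+BK(x-Y(y))g_0(y)\,dy,\\
w[X,Y](x)&:=\int_{-\pi}^\pi K(x-X(y))f_0(y)+K(x-Y(y))g_0(y)\,dy.
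\end{aligned}
\end{equation}
These functions are smooth and $2\pi$-periodic in $x$. They are also odd, as the substitution $y\mapsto-y$ shows, so they vanish at $\pm\pi$. Since $K$ is Lipschitz continuous, the right-hand side of
\[
\frac d{dt}(X,Y)=\big(v[X,Y]\circ X,\ w[X,Y]\circ Y\big),\qquad X(0)=Y(0)=\mathrm{id},
\]
is a globally Lipschitz continuous map of $E^2$ into itself. By the Picard--Lindel\"of theorem, there is a solution $(X,Y)\in C^1([0,\infty),E^2)$.

Put $v(t,x):=v[X(t),Y(t)](x)$, and define $w(t,x)$ likewise. Then $X$ is the flow of the field $v$, which is continuous together with all its $x$-derivatives and vanishes at $\pm\pi$. Hence $X(t,\cdot)$ is an odd increasing diffeomorphism of $[-\pi,\pi]$, and
\begin{equation}\label{eq:jac}
\ln\p_yX(t,y)=\int_0^t\p_xv(s,X(s,y))\,ds.
\end{equation}
The same is true of $Y$ and $w$. We define $F$ and $G$ by
\[
F(t,X(t,y)):=\frac{f_0(y)}{\p_yX(t,y)},\qquad G(t,Y(t,y)):=\frac{g_0(y)}{\p_yY(t,y)}.
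\]
They are continuous, even and non-negative, and their initial values are $f_0,g_0$. For continuous $\psi$, a change of variables gives
\begin{equation}\label{eq:push}
\int_\T F(t,x)\psi(x)\,dx=\int_{-\pi}^\pi f_0(y)\psi(X(t,y))\,dy,
\end{equation}
and similarly for $G$. Thus \eqref{eq:vw} reads $v=K*(AF+BG)$ and $w=K*(F+G)$, in agreement with \eqref{eq:def}.

\subsection{Proof of Proposition \ref{P:1}}

By \eqref{eq:push}, we have
\[
f_\e(t,x)=\int_{-\pi}^\pi P_\e(x-X(t,y))f_0(y)\,dy.
\]
Differentiating in $t$ and using \eqref{eq:push} again, we obtain $(i)$ for $f_\e$. The same argument applies to $g_\e$.

It follows from $(i)$, integration by parts and the symmetry of $J_\e$ that
\begin{equation}\label{eq:en}
\begin{aligned}
(A-B)\frac d{dt}\E_1(f_\e,g_\e)&=\int_\T\p_xp_\e\,\p_x\p_tf_\e+B\p_xq_\e\,\p_x\p_tg_\e\,dx\\
&=-\int_\T Fv\,J_\e\p_x^3p_\e+BGw\,J_\e\p_x^3q_\e\,dx\\
&=-\int_\T Fv^2+BGw^2\,dx.
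\end{aligned}
\end{equation}
Since $\E_1(J_\e f_0,J_\e g_0)\leq\E_1(f_0,g_0)$, this proves $(ii)$.

For the entropy, the substitution $x=X(t,y)$ and the identity $\int_{-\pi}^\pi\p_yX\,dy=2\pi$ yield
\[
\int_\T\Phi(F(t))\,dx=\int_{-\pi}^\pi\Phi(f_0)-f_0\ln\p_yX(t)\,dy.
\]
In view of \eqref{eq:jac} and \eqref{eq:push}, the time derivative of this expression is
\[
-\int_\T F\p_xv\,dx=-\int_\T f_\e\,\p_x^4p_\e\,dx=-\int_\T\p_x^2f_\e\,\p_x^2p_\e\,dx.
\]
Adding $B$ times the corresponding identity for $G$, we find
\begin{align*}
\frac d{dt}\E_2(F,G)&=-\int_\T\p_x^2f_\e\,\p_x^2p_\e+B\p_x^2g_\e\,\p_x^2q_\e\,dx\\
&=-\int_\T(A-B)|\p_x^2f_\e|^2+B|\p_x^2q_\e|^2\,dx.
\end{align*}
As $\Phi$ is convex, Jensen's inequality gives $\E_2(f_\e,g_\e)\leq\E_2(F,G)$, and $(iii)$ follows. \qed

\section{The proof of Theorem \ref{T:1}}\label{S:3}

Where the arguments for the two layers are identical, we write them for the first one only. The constants $C$ do not depend on $\e$ or on time.

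Since $A>B>0$, Proposition~\ref{P:1} and Poincar\'e's inequality show that
\begin{equation}\label{eq:b1}
\sup_{t\geq0}\|f_\e(t)\|_{H^1}+\|\p_x^2f_\e\|_{L_2(Q_\infty)}\leq C.
\end{equation}
In particular, $0\leq f_\e\leq C$. The Cauchy--Schwarz inequality gives
\[
|J_\e(F_\e v_\e)|^2\leq f_\e\,J_\e(F_\e v_\e^2).
\]
As in \cite{LM}, we factor the square root of the mobility out of the flux. That is, we write $J_\e(F_\e v_\e)=\sqrt{f_\e}\,h_\e$, with $h_\e:=0$ where $f_\e=0$. Then, for all $T>0$,
\begin{equation}\label{eq:b2}
\p_tf_\e=-\p_x\big(\sqrt{f_\e}\,h_\e\big),\qquad\int_{Q_T}h_\e^2\,dxdt\leq\int_{Q_T}F_\e v_\e^2\,dxdt\leq C.
\end{equation}
For $0\leq s<t$, we test this equation with $f_\e(t)-f_\e(s)$ and obtain
\[
\|f_\e(t)-f_\e(s)\|_{L_2}^2\leq\|\p_x(f_\e(t)-f_\e(s))\|_{L_2}\int_s^t\big\|\sqrt{f_\e}\,h_\e\big\|_{L_2}\,d\tau\leq C\sqrt{t-s}.
\]
The embedding $H^1\hookrightarrow L_2$ is compact. By the Arzel\`a--Ascoli theorem and a diagonal argument, there is therefore a sequence $\e\to0$ along which $f_\e$ converges to a function $f$ in $C([0,T],L_2)$ for every $T$. We may also assume that $h_\e$ converges weakly in $L_2(Q_\infty)$. Combining \eqref{eq:b1} with the interpolation inequalities
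\[
\|u\|_{C^\alpha}\leq C\|u\|_{L_2}^{1/2-\alpha}\|u\|_{H^1}^{1/2+\alpha},\qquad\|\p_xu\|_{L_2}^2\leq\|u\|_{L_2}\|\p_x^2u\|_{L_2},
\]
we conclude that, for all $T>0$ and $\alpha\in(0,1/2)$,
\begin{align}
&f_\e\to f\quad\text{in $C([0,T],C^\alpha)$ and in $L_2(0,T;H^1)$,}\label{eq:c1}\\
&f_\e(T)\rightharpoonup f(T)\quad\text{in $H^1$,}\qquad(\p_x^2f_\e,h_\e)\rightharpoonup(\p_x^2f,h)\quad\text{in $L_2(Q_\infty)^2$.}\label{eq:c2}
\end{align}
We choose the sequence so that the same holds for $g_\e$, with limit $g$, and we put $p:=Af+Bg$ and $q:=f+g$. The functions $f,g$ are even and have the initial values $f_0,g_0$. They satisfy $(1)$, $(4)$ and the first part of $(2)$. Since $\Phi$ is continuous on $[0,\infty)$, assertion $(5)$ follows from Proposition~\ref{P:1}\,$(iii)$ by weak lower semicontinuity.

It remains to identify $h$. We have no uniform bound on the derivatives of $F_\e$, and this is the point at which the choice of the kernel matters.

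\begin{lemma}\label{L:1}
Let $m\in\Z$ and $\varphi(x):=e^{imx}$. For all $u\in L_2$,
\[
\|J_\e(u\varphi)-(J_\e u)\varphi\|_{H^1}\leq(1+|m|)\big(e^{\e|m|}-1\big)\|J_\e u\|_{H^1}.
\]
\end{lemma}

\begin{proof}
The $(k+m)$-th Fourier coefficient of $J_\e(u\varphi)-(J_\e u)\varphi$ equals
\[
\big(e^{-\e|k+m|}-e^{-\e|k|}\big)\widehat u(k)=\big(e^{\e(|k|-|k+m|)}-1\big)\widehat{J_\e u}(k).
\]
The last bracket is at most $e^{\e|m|}-1$ in modulus. Since $1+(k+m)^2\leq(1+|m|)^2(1+k^2)$, the claim follows from Parseval's identity.
\end{proof}

\begin{lemma}\label{L:2}
For almost every $t>0$, we have
\begin{equation}\label{eq:flux}
\int_\T\sqrt f\,h\,\varphi\,dx=-\int_\T\p_x^2p\;\p_x(f\varphi)\,dx\qquad\text{for all $\varphi\in H^1$.}
\end{equation}
\end{lemma}

\begin{proof}
Let first $\varphi(x)=e^{imx}$ and $T>0$. Since $J_\e\varphi=e^{-\e|m|}\varphi$ and $v_\e=J_\e\p_x^3p_\e$, the symmetry of $J_\e$ gives
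\[
e^{\e|m|}\int_{Q_T}\sqrt{f_\e}\,h_\e\varphi\,dxdt=\int_{Q_T}F_\e v_\e\varphi\,dxdt=-\int_{Q_T}\p_x^2p_\e\;\p_xJ_\e(F_\e\varphi)\,dxdt.
\]
By Lemma~\ref{L:1} and \eqref{eq:b1}, the difference $J_\e(F_\e\varphi)-f_\e\varphi$ tends to zero in $L_\infty(0,T;H^1)$. Hence $J_\e(F_\e\varphi)\to f\varphi$ in $L_2(0,T;H^1)$, by \eqref{eq:c1}. Moreover, $\sqrt{f_\e}\to\sqrt f$ uniformly on $Q_T$. Using \eqref{eq:c2}, we may thus pass to the limit in the first and the last integral, and we obtain \eqref{eq:flux} integrated over $(0,T)$.

As $T$ is arbitrary, for almost every $t$ the identity \eqref{eq:flux} holds for all $m\in\Z$. For almost every $t$, both of its sides are also continuous linear functionals of $\varphi\in H^1$. The density of the trigonometric polynomials completes the proof.
\end{proof}

Two choices of $\varphi$ in \eqref{eq:flux} now finish the proof of the theorem. Given $\psi\in H^2$, we let $\e\to0$ in the equation in \eqref{eq:b2} and take $\varphi=\p_x\psi$. This gives
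\[
\int_\T(f(T)-f_0)\psi\,dx=\int_{Q_T}\sqrt f\,h\,\p_x\psi\,dxdt=-\int_{Q_T}\p_x^2p\;\p_x(f\p_x\psi)\,dxdt,
\]
which is the first identity in $(3)$. The second one is obtained in the same way.

Next, given $\zeta\in C_c^\infty(Q_T^f)$, we take $\varphi=\zeta(t)/f(t)$. Extended by zero, this function belongs to $H^1$, because $f(t)\in H^1$ and $f$ is bounded away from zero on the support of $\zeta$. Integrating in time, we get
\[
\int_{Q_T^f}\frac h{\sqrt f}\,\zeta\,dxdt=-\int_{Q_T^f}\p_x^2p\;\p_x\zeta\,dxdt.
\]
Thus the distribution $\p_x^3p$ coincides with $h/\sqrt f$ on $Q_T^f$. By \eqref{eq:b2} and \eqref{eq:c2},
\[
\int_{Q_T^f}f|\p_x^3p|^2\,dxdt\leq\int_{Q_T}h^2\,dxdt\leq\liminf_{\e\to0}\int_{Q_T}F_\e v_\e^2\,dxdt<\infty.
\]
The analogous estimate holds for $g|\p_x^3q|^2$ on $Q_T^g$, and $(2)$ is proved. Finally, \eqref{eq:c2} and its counterpart for $g_\e$ give
\[
\E_1(f(T),g(T))\leq\liminf_{\e\to0}\E_1(f_\e(T),g_\e(T))
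\]
for every $T>0$. Together with Proposition~\ref{P:1}\,$(ii)$, the last two displays yield $(6)$. \qed

\begin{rem}\label{R:1}
The factor $1/(A-B)$ in $(6)$ is optimal. Let $f_0,g_0$ be strictly positive and not both constant. Let $(f,g)$ be any pair with these initial values which satisfies $(2)$ and $(3)$, the third order terms being controlled only on $Q_T^+$. For small $T$, continuity implies that $f$ and $g$ are bounded away from zero on $Q_T$. Since $A\neq B$, we deduce that $f,g\in L_2(0,T;H^3)$, and $(3)$ says that \eqref{eq:S} holds weakly. The computation \eqref{eq:en}, applied to $(J_\e f,J_\e g)$, then gives
\[
(A-B)\frac d{dt}\E_1(J_\e f,J_\e g)=-\int_\T f\p_x^3p\;J_\e^2\p_x^3p+Bg\p_x^3q\;J_\e^2\p_x^3q\,dx
\]
for almost every $t\in(0,T)$. Integrating in time and letting $\e\to0$, we see that $(6)$ is an equality for all small $T$. The dissipation term is strictly positive. Otherwise $\p_x^3f=\p_x^3g=0$ in $Q_T$, and $f_0,g_0$ would be constant by periodicity and continuity. Hence $1/(A-B)$ cannot be replaced by a larger number, and in particular not by $1$ when $A-B>1$.
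\end{rem}

\end{document}
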